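\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Capacitated Minimum Sum-of-Radii Clustering in Polynomial Time:\\ Doubling and Minor-Free Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacitated minimum sum of radii problem asks for a partition of $n$ points of a metric space into at most $k$ clusters of at most $U$ points each, with the smallest total radius. The known constant-factor approximations take time exponential in $k$. Whether polynomial time suffices is an open question, and to our knowledge it was open even for points in the plane.

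We give a randomized polynomial-time $(1+\epsilon)$-approximation in every metric of constant doubling dimension, and a randomized polynomial-time $O(1)$-approximation in planar and minor-free metrics. Both $k$ and $U$ are part of the input, and neither is exceeded. The results extend to outliers, to lower bounds on the cluster sizes, and to the sum of diameters. The second algorithm works for a larger class of metrics, on which we show that no approximation scheme exists unless $\mathrm P=\mathrm{NP}$.

With exact capacities, a dynamic program must store an exact number of points for every connection that leaves a subproblem. The usual polylogarithmic number of portals therefore gives only quasi-polynomial time. We reduce the number of connections to a constant. For this, every subproblem may retry its random partition, and the retries along a branch of the recursion share one logarithmic budget.
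\end{abstract}

\section{Introduction}\label{sec:intro}

Many uses of clustering put a limit on the size of a cluster.
A base station can serve only so many devices, and a shard of a database can hold only so many records.
The cost of a cluster in such applications often grows with its radius.
The \emph{minimum sum of radii} problem (MSR) models this cost: it asks for at most $k$ clusters whose radii have the smallest sum~\cite{doddi,cp}.

Without size limits, MSR has several constant-factor approximations in polynomial time~\cite{cp,fj,buchem}.
Friggstad, Jamshidian and Vakilian~\cite{fjv} recently showed that a constant factor is possible even when exact distances are known for only $O(k\log n\log\log n)$ points and all other distances are noisy.
These algorithms share a basic step, which is to replace a group of nearby balls by one larger ball.

A size limit forbids this step.
It also creates dependencies over long distances, since one surplus point may have to be pushed through a long chain of full clusters before it finds room.
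Inamdar and Varadarajan~\cite{iv} studied the resulting problem, and they gave a constant-factor approximation in time exponential in $k$.

\begin{definition}\label{def:problem}
An instance of \emph{capacitated MSR} consists of a metric $(X,d)$ on $n$ points and integers $k\ge1$, $1\le L\le U$ and $z\ge0$.
\begin{itemize}[leftmargin=*]
\item A \emph{clustering} is a family of at most $k$ disjoint subsets of $X$, each of size between $L$ and $U$, that leaves out at most $z$ points.
\item Its \emph{cost} is the sum of $\rad(C):=\min_{c\in C}\max_{x\in C}d(c,x)$ over its clusters $C$.
\end{itemize}
We write $\OPT$ for the least cost of a clustering, and we assume that a clustering exists.
\end{definition}

The usual problem with uniform capacities has $L=1$ and $z=0$.
A sequence of papers has improved the approximation factors for it and for its non-uniform version~\cite{bls,jky,fg,recent}, always in time exponential in $k$.
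The absence of a polynomial-time constant factor is pointed out, for example, in~\cite{buchem}.

\subsection{Our Results}

Our main result is an approximation scheme for doubling metrics.

\begin{theorem}\label{thm:main}
Fix $\kappa\ge1$ and $\epsilon\in(0,\frac12]$.
There is a polynomial-time algorithm that, given an instance of capacitated MSR of doubling dimension at most $\kappa$, returns with high probability a clustering of cost at most $(1+\epsilon)\OPT$.
\end{theorem}

The running time is $n^{(2^\kappa/\epsilon)^{O(\kappa^2)}}$.
The theorem covers Euclidean space of fixed dimension, where the known approximation scheme takes time exponential in $k$~\cite{bls}.

With other parameters, the same algorithm works for all \emph{decomposable} metrics (Definition~\ref{def:dec}).
This is an algorithmic form of bounded Nagata dimension.

\begin{theorem}\label{thm:const}
Fix integers $\tau,\gamma\ge1$.
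There is a polynomial-time algorithm that, given an instance of capacitated MSR in a $(\tau,\gamma)$-decomposable metric, returns with high probability a clustering of cost $O(\OPT)$.
In particular, this holds in the shortest-path metrics of weighted graphs that exclude a fixed minor.
\end{theorem}

Both theorems also hold for the sum of diameters, and for Euclidean instances in which a centre may be any point of the space (Section~\ref{sec:measures}).
The constant in Theorem~\ref{thm:const} cannot be replaced by $1+\epsilon$.

\begin{theorem}\label{thm:lb}
There are constants $U$ and $\epsilon_0>0$ such that it is NP-hard to approximate capacitated MSR within $1+\epsilon_0$ in $(1,2)$-decomposable metrics, even with $L=1$ and $z=0$.
\end{theorem}

Table~\ref{tab:compare} compares the bounds.
We do not obtain a constant factor in arbitrary metrics, and we do not handle capacities that depend on the centre.

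\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcll@{}}
\toprule
Metric & Approx.\ factor & Running time & Reference\\
\midrule
General & $28$ & exponential in $k$ & \cite{iv}\\
General & $4+\epsilon$ & exponential in $k$ & \cite{bls}\\
General & $3+\epsilon$ & exponential in $k$ & \cite{jky}\\
Euclidean, fixed dimension & $1+\epsilon$ & exponential in $k$ & \cite{bls}\\
\midrule
Fixed doubling dimension & $1+\epsilon$ & polynomial & \textbf{Theorem~\ref{thm:main}}\\
Planar, minor-free & $O(1)$ & polynomial & \textbf{Theorem~\ref{thm:const}}\\
\bottomrule
\end{tabular}
\caption{Approximations for MSR with uniform capacities. No entry exceeds $k$ or $U$.}
\label{tab:compare}
\end{table}

\subsection{Technical overview}

We partition the points recursively at random and run a dynamic program over the cells.
A cluster that lies in a cell not much larger than itself is easy to handle, because we only need to know how many points it takes from each small part of that cell.
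The difficulty is a small cluster on the boundary of a very large cell.
We cannot drop it, we cannot pay for a second cluster, and we cannot round the number of points on either side.

\begin{itemize}[leftmargin=*]
\item \emph{Open pieces:}
We allow a cluster to be broken into pieces, which are joined by the edges of a graph.
A component with $N$ points is later cut into $\lceil N/U\rceil$ clusters along a tour.
This loses a constant factor, but only on the broken clusters.
Joining two components never increases the number of clusters, so we recover a form of merging.

\item \emph{Bundles:}
In the analysis, whenever the optimal clusters in a region have a total diameter well above the diameter of the region, we tie them into a \emph{bundle}, and we repeat this with the bundles.
A broken member of a bundle is connected through the bundle.
The cost of this depends on the diameter of the bundle and not on the cell that broke it, which avoids a logarithmic loss.
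The bundles that remain at any scale are sparse, so a random partition of a cell cuts $O(1)$ of them in expectation.

\item \emph{Retries with a shared budget:}
We need a constant bound in every cell, and a bound in expectation is not enough.
So each cell has a list of random partitions, and the dynamic program may pick the $i$-th one at a charge of $i$.
The charges along a branch may total $O(\log n)$.
There are only polynomially many such branches.
The first suitable partition has a geometrically distributed index, so with good probability the budget suffices on all branches at once.
\end{itemize}

\subsection{Related work}

Gibson et al.~\cite{gibson} used random partitions to obtain a quasi-polynomial approximation scheme for MSR without capacities.
They also proved that this problem is NP-hard in planar metrics and in metrics of constant doubling dimension, and it is the case $U=n$ of ours.
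Their algorithm relies on the fact that the optimal cost of a set is at most its diameter, which fails under capacities.
Grandoni, Gupta and Yadav~\cite{ggy} gave approximation schemes parameterized by $k$, also without capacities.

Our dynamic program follows the schemes of Arora~\cite{arora} for Euclidean space and of Talwar~\cite{talwar} for doubling metrics.
The closest in technique is the scheme of Bartal, Gottlieb and Krauthgamer~\cite{bgk} for the travelling salesman problem.
Two ideas come from there: separating dense regions from sparse ones, and letting the dynamic program choose among several random partitions.
Their subproblems have a growing number of connections, each described by few bits.
Each of our connections needs $\Theta(\log n)$ bits, and the bundles and the shared budget are what bring their number down to a constant.

Treating the rare objects that are cut at a much larger scale separately is an idea of Cohen-Addad, Feldmann and Saulpic~\cite{cfs}.
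Cutting a tour into groups of bounded size is classical in vehicle routing~\cite{hr}.
The passage from bounded Nagata dimension to random partitions is also known~\cite{ns}, and we prove the form that we need.

\subsection{Organization}

Section~\ref{sec:prelim} introduces the objectives, the metrics and the parameters.
Section~\ref{sec:alg} presents and analyses the algorithm, and its last part proves Theorems~\ref{thm:main} and~\ref{thm:const}.
Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Objectives}\label{sec:measures}

We write $B(x,r)$ for the set of points of $X$ within distance $r$ of $x$.
Distinct points may have distance zero.
In Section~\ref{sec:alg} the cost of a clustering is $\sum_Cf(C)$, where $f$ is any efficiently computable function on nonempty subsets of $X$ with two properties.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
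\item $\diam(C)/2\le f(C)\le\diam(C)$.
\item If every point of $C$ is within $\rho$ of $C'$ and every point of $C'$ is within $\rho$ of $C$, then $f(C)\le f(C')+2\rho$.
\end{enumerate}
By the triangle inequality, these hold for $\rad$ and for $\diam$.
They also hold for the radius of a smallest enclosing ball with centre anywhere in $X$, or anywhere in an ambient Euclidean space.

Some papers require distinct centres in $X$ but do not require a centre to belong to its cluster.
A clustering as in Definition~\ref{def:problem} is feasible under that convention, and the two optima differ by a factor at most $2$.
So Theorem~\ref{thm:const} holds under it as well, and Theorem~\ref{thm:main} gives the factor $2+\epsilon$.

\subsection{Decomposable Metrics}

A metric has \emph{doubling dimension} at most $\kappa$ if every ball can be covered by $2^\kappa$ balls of half its radius.
We take $\kappa$ to be an integer.
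A ball of radius $2^ir$ is then covered by $2^{\kappa(i+1)}$ balls of radius $r/2$.
So it contains at most $2^{\kappa(i+1)}$ points at pairwise distances greater than $r$.

\begin{definition}\label{def:dec}
A metric $(X,d)$ is \emph{$(\tau,\gamma)$-decomposable} if, for every $\Delta>0$, we can compute in polynomial time $\tau$ partitions of $X$ into sets of diameter at most $\Delta$, such that each ball $B(x,\Delta/\gamma)$ lies within one set of at least one of the partitions.
\end{definition}

Restricting the partitions shows that the property passes to subsets.

\begin{lemma}\label{lem:doubling}
A metric of doubling dimension at most $\kappa$ is $(2^{3\kappa},4)$-decomposable.
\end{lemma}
\begin{proof}
Take a maximal set $Z$ with pairwise distances greater than $\Delta/4$.
A ball of radius $\Delta$ contains at most $2^{3\kappa}$ points of $Z$.
So we can greedily colour $Z$ with $2^{3\kappa}$ colours such that points of one colour are more than $\Delta$ apart.
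Each colour gives a partition, which consists of the balls of radius $\Delta/2$ around the points of that colour and of singletons.
Every $x$ is within $\Delta/4$ of some $y\in Z$, and then $B(x,\Delta/4)\subseteq B(y,\Delta/2)$.
\end{proof}

For graphs we use the decomposition of Klein, Plotkin and Rao~\cite{kpr}, run with a constant number of fixed offsets in each of its rounds as in~\cite{klmn}.
See~\cite{filtser} for better constants, where the notion is called a sparse partition cover.

\begin{lemma}[\cite{kpr,klmn,filtser}]\label{lem:minor}
For every graph $H$ there are constants $\tau,\gamma$ such that the shortest-path metric of every weighted $H$-minor-free graph is $(\tau,\gamma)$-decomposable.
\end{lemma}

\subsection{Notations}\label{sec:notation}

\emph{With high probability} means with probability at least $1-1/n$.
From now on $(X,d)$ is $(\tau,\gamma)$-decomposable, and $\beta:=4\tau^2\gamma$.
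The algorithm has two integer parameters $s\ge-3$ and $t\ge0$, and we use it in two settings.
\begin{itemize}[leftmargin=*]
\item In the \emph{coarse setting}, $s=-3$ and $t=0$, and we put $W:=1$ and $\sigma:=1$.
\item In the \emph{fine setting}, the doubling dimension is at most $\kappa$, and we put $W:=2^{\kappa(s+3)}$ and $\sigma:=2^{\kappa(t+4)}$. We choose $s$ and $t$ in Section~\ref{sec:scale}.
\end{itemize}
In both settings,
\begin{equation}\label{eq:cover}
\text{every set of diameter at most $2^\ell$ is covered by $W$ balls of radius $2^{\ell-s-3}$.}
\end{equation}
Let $m:=32\beta W$, and let $g$ be the least integer with
\begin{equation}\label{eq:g}
g\ge s+3\qquad\text{and}\qquad 2^g\ge32\beta(g+1)m.
\end{equation}
Note that $g$ does not depend on $t$.
Finally, let
\begin{equation}\label{eq:eta}
w:=\tau(g+2)m,\qquad \mu:=2^{g-t},\qquad \eta:=8\mu+184\beta(1+4\mu)2^{-s}.
\end{equation}
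All these numbers are constants.

\section{The algorithm}\label{sec:alg}

The algorithm guesses a scale and reduces the input to sets of polynomially bounded diameter (Section~\ref{sec:scale}).
A \emph{run} receives such a set $Y\subseteq X$ and numbers $k',z'\le n$, and it looks for a clustering of $Y$ with at most $k'$ clusters and $z'$ outliers.
Let $\OPT_Y$ be the least cost of such a clustering.
A run has three steps.

\begin{enumerate}[leftmargin=*]
\item \emph{Splitting (Section~\ref{sec:split}):} We build a random search tree of polynomial size. It encodes many hierarchical partitions of $Y$.
\item \emph{Planning (Section~\ref{sec:plan}):} A dynamic program chooses one of these hierarchies and a \emph{plan} on it. A plan is a relaxed clustering in which some clusters are replaced by pieces and edges.
\item \emph{Rounding (Section~\ref{sec:round}):} We turn the plan into a clustering whose cost is at most the price of the plan.
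\end{enumerate}
Section~\ref{sec:structure} shows that a cheap plan exists.
Together these steps give the following guarantee.

\begin{lemma}\label{lem:run}
Suppose that $\diam(Y)\le2n^2$.
A run takes polynomial time, and it returns a feasible clustering or reports failure.
If a feasible clustering exists, then with probability at least $1/3$ the run returns one of cost at most $\OPT_Y+\eta(4\OPT_Y+k')$.
\end{lemma}

\subsection{Splitting}\label{sec:split}

We need a random partition that controls the number of parts that a small set meets.

\begin{lemma}\label{lem:split}
Given $Q\subseteq X$ and an integer $\ell$, we can sample in polynomial time a partition of $Q$ into parts of diameter at most $2^{\ell-1}$ with the following property.
If a nonempty set $S\subseteq Q$ has diameter at most $r\le2^\ell/\beta$, then the number $\nu$ of parts that meet $S$ satisfies
\[
\nu\le\tau\qquad\text{and}\qquad\E[\nu-1]\le\beta r/2^\ell.
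\]
\end{lemma}
\begin{proof}
Take the partitions $\mathcal P_1,\dots,\mathcal P_\tau$ of Definition~\ref{def:dec} for $\Delta=2^{\ell-1}$.
Let $\phi_i(x)$ be the minimum of $\Delta/\gamma$ and the distances from $x$ to the points outside its set of $\mathcal P_i$.
Then $|\phi_i(x)-\phi_i(y)|\le d(x,y)$.
This is the triangle inequality if $x$ and $y$ lie in the same set, and otherwise both values are at most $d(x,y)$.
Every $x$ has $\phi_i(x)=\Delta/\gamma$ for some $i$.

Draw $\theta$ uniformly from $(\Delta/(2\gamma),\Delta/\gamma)$, and let the colour of $x$ be the least $i$ with $\phi_i(x)>\theta$.
Two points of $Q$ go to the same part if they have the same colour $i$ and lie in the same set of $\mathcal P_i$.

We have $r\le\Delta/(2\gamma)<\theta$.
So two points of $S$ of colour $i$ lie in the same set of $\mathcal P_i$, and $\nu\le\tau$.
If $S$ has two colours, then for some $i$ the threshold $\theta$ lies between the least and the largest value of $\phi_i$ on $S$.
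This has probability at most $\tau r\cdot2\gamma/\Delta=4\tau\gamma r/2^\ell$.
Multiplying by $\tau$ bounds $\E[\nu-1]$.
\end{proof}

\subsubsection{The search tree}

Let $J$ be the least integer with $J\ge g$ and $\diam(Y)\le2^{J-g}$, and let
\[
K:=4J+8\lceil\ln(6n)\rceil=O(\log n).
\]
The search tree consists of \emph{cells}.
A cell is a nonempty subset of $Y$ with a \emph{level} and a \emph{credit}.
The root is $Y$, with level $J$ and credit $K$.
For a cell $Q$ of level $\ell\ge1$ and credit $c$, we draw $c$ independent partitions from Lemma~\ref{lem:split}.
We call them the \emph{splits} of $Q$, and we number them from $1$ to $c$.
Each part of the $i$-th split is a cell of level $\ell-1$ and credit $c-i$.
Cells at different positions in the tree count as different, even if they contain the same points.
A cell of level $\ell$ has diameter at most $2^\ell$.

A \emph{hierarchy} is obtained by choosing one split of the root, then one split of each resulting cell, and so on down to level $0$.
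The parts of the chosen split of $Q$ are its \emph{children}.

\begin{lemma}\label{lem:size}
The search tree has at most $n2^K=n^{O(1)}$ cells.
\end{lemma}
\begin{proof}
Label a cell with the sequence of split numbers that leads to it.
There are $2^K$ sequences of positive integers with sum at most $K$.
Cells with the same label are disjoint.
\end{proof}

\subsubsection{Tiles}

The dynamic program sees a cell only at a bounded resolution.

\begin{lemma}\label{lem:tiles}
We can partition every cell of level $\ell$ into at most $\sigma$ \emph{tiles} of diameter at most $2^{\ell-t}$, such that every tile of a child lies within a tile of its parent.
\end{lemma}
\begin{proof}
In the coarse setting, a cell is its own single tile.
In the fine setting, let $Z_{-t-1}:=Y$.
For $i=-t,\dots,J-t$, let $Z_i$ be a maximal subset of $Z_{i-1}$ with pairwise distances greater than $2^{i-2}$, and map each point of $Z_{i-1}$ to a point of $Z_i$ within distance $2^{i-2}$.
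Composing these maps sends each $x\in Y$ to a point $\pi_i(x)\in Z_i$ within distance $2^{i-1}$.

The tiles of a cell $Q$ of level $\ell$ are its classes of points with equal $\pi_{\ell-t}$.
They have the stated diameter, and they are nested.
The points $\pi_{\ell-t}(x)$ for $x\in Q$ lie in a ball of radius $2^{\ell+1}$ and are more than $2^{\ell-t-2}$ apart.
So there are at most $2^{\kappa(t+4)}$ of them.
\end{proof}

Tiles of different cells count as different.
We fix one point in each tile as its \emph{representative}.

\subsection{Planning}\label{sec:plan}

\begin{definition}\label{def:plan}
A \emph{plan} consists of a hierarchy, a family of pieces and a graph.
\begin{itemize}[leftmargin=*]
\item The \emph{pieces} are disjoint nonempty subsets of $Y$ of size at most $U$.
Each piece has a \emph{home}, which is a cell of the hierarchy that contains it.
A piece is either \emph{closed} or \emph{open}.
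A closed piece has at least $L$ points.
An open piece has an \emph{anchor}, which is a tile of its home that it meets.
\item The vertices of the graph are the tiles of the cells of the hierarchy.
The length of an edge is the distance between the representatives of its ends.
An edge is \emph{vertical} if it joins a tile to the tile of the parent cell that contains it.
All other edges are \emph{cross edges}.
\end{itemize}
The \emph{load} of a component of the graph is the total size of the open pieces anchored in it.
The plan is \emph{valid} if at most $z'$ points lie in no piece, every load $N$ satisfies $N\ge L\lceil N/U\rceil$, and the number of closed pieces plus the sum of $\lceil N/U\rceil$ over all components is at most $k'$.
\end{definition}

For a piece $P$ whose home has level $\ell$, let $\widehat P$ be the set of representatives of the tiles of its home that meet $P$.
Its \emph{price} is
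\[
f(\widehat P)+2\cdot2^{\ell-t}\ \text{ if it is closed,}\qquad
10\bigl(\diam(\widehat P)+2^{\ell-t}\bigr)\ \text{ if it is open.}
\]
The price of an edge is twice its length.
The price of a plan is the total price of its pieces and edges.

A tile is \emph{under} a cell $Q$ if it is a tile of $Q$ or of a descendant of $Q$.
A \emph{port} of $Q$ is a tile under $Q$ that has a cross edge to a tile not under $Q$.
A plan is \emph{narrow} if the children of each cell have at most $w$ ports in total.

\begin{lemma}\label{lem:dp}
If the search tree admits a narrow valid plan of price $\Pi$, then in polynomial time we can find a valid plan of price at most $\Pi$.
\end{lemma}
\begin{proof}
A \emph{partial plan} at a cell $Q$ consists of a hierarchy below $Q$, pieces with homes in that hierarchy, edges between tiles under $Q$, and at most $w$ tiles under $Q$ that are declared to be ports.
The tiles of $Q$ and the declared ports are \emph{retained}.
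A component without a retained tile is \emph{finished}, and we require $N\ge L\lceil N/U\rceil$ for its load $N$.
The \emph{summary} of the partial plan records
\begin{enumerate}
\item for each tile of $Q$, the number of its \emph{free} points, which are those in no piece;
\item the declared ports;
\item the partition of the retained tiles into components, and the loads of these components; and
\item the number of closed pieces plus the sum of $\lceil N/U\rceil$ over the finished components.
\end{enumerate}
At most $\sigma+w$ tiles are retained.
By Lemma~\ref{lem:size}, there are $n^{O(\sigma+w)}$ summaries.
We process the cells by increasing level, and we store the cheapest partial plan found for each summary.

At a cell $Q$ of level $0$, we start with isolated tiles and with all points free.
At a higher level we try every split of $Q$.
We start with the tiles of $Q$ isolated and with no points, and we add the children one at a time.
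To add a child, we choose one of its stored partial plans and any set of vertical edges from its tiles.
Its free points are added to the counts of the tiles of $Q$ that contain them.
We retain only the tiles of $Q$ and the declared ports of the children added so far, and we allow at most $w$ such ports.
So the intermediate states have summaries of the same form.

Next, at every level, we add pieces with home $Q$, one at a time and at most $n$ in all.
A piece is specified by the number of free points that it takes from each tile, by whether it is closed, and by its anchor if it is open.
These data determine its price and the new summary.
It does not matter which free points of a tile it takes, because the tiles are nested.
Finally, we add any set of cross edges between retained tiles, and we declare at most $w$ retained tiles to be the ports of $Q$.

Whenever a component becomes finished, we check its load and count it.
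After every step we keep one cheapest partial plan per summary.
Each step has $n^{O(\sigma+w)}$ choices, and its effect on the summary and on the price depends only on the summaries involved.
At the root we finish all components, and we return the cheapest plan that meets the bounds $k'$ and $z'$.
This plan is valid.

Now consider a narrow valid plan.
If a cross edge has both ends under $Q$ but not under a single child of $Q$, then each end is a tile of $Q$ or a port of a child.
Likewise, each port of $Q$ is a tile of $Q$ or a port of a child.
So the plan can be built by the steps above.
By induction over these steps, the table holds a partial plan with the same summary and no larger price after each of them.
\end{proof}

\subsection{Rounding}\label{sec:round}

\begin{lemma}\label{lem:round}
A valid plan can be turned in polynomial time into a feasible clustering of $Y$ whose cost is at most the price of the plan.
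\end{lemma}
\begin{proof}
Each closed piece becomes a cluster.
By (F2), its cost is at most its price.

Consider a component with load $N>0$, and let $c:=\lceil N/U\rceil$.
Walk around a spanning tree of the component, using each edge twice.
List the open pieces in the order in which the walk first reaches their anchors, and list their points piece by piece.
Cut this list into $c$ consecutive blocks of size $\lfloor N/c\rfloor$ or $\lceil N/c\rceil$.
The blocks become clusters.
Since $cL\le N\le cU$, their sizes lie between $L$ and $U$.
Validity gives the bounds on the numbers of clusters and outliers.

For an open piece $P$ with a home of level $\ell$, put $\rho_P:=\diam(\widehat P)+2^{\ell-t}$.
Every point of $P$ is within $\rho_P$ of the representative of its anchor.
So the diameter of a block is at most the length of the walk from its first anchor to its last, plus $2\sum_P\rho_P$ over the pieces $P$ that meet the block.
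Different blocks use non-overlapping parts of the walk.

If $c\ge2$, then $N/c>U/2$, and each block has at least $\max\{1,\lfloor U/2\rfloor\}\ge U/3$ points.
A piece has at most $U$ points, so in every case it meets at most five blocks.
By (F1), the blocks cost at most twice the length of the spanning tree plus $10\sum_P\rho_P$.
This is at most the price of the edges and open pieces of the component.
\end{proof}

\subsection{A cheap narrow plan}\label{sec:structure}

This subsection proves the following lemma.

\begin{lemma}\label{lem:structure}
If a feasible clustering of $Y$ exists, then with probability at least $1/3$ the search tree admits a narrow valid plan of price at most $\OPT_Y+\eta(4\OPT_Y+k')$.
\end{lemma}

Fix an optimal clustering of $Y$.
The objects that we derive from it are used only in the analysis.

\subsubsection{Bundles}

A \emph{bundle} is a set $I\subseteq Y$ with an integer \emph{rank} $r(I)\ge0$ such that $\diam(I)\le2^{r(I)}$.
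Its \emph{weight} is $2^{r(I)}$.
Each optimal cluster is a bundle, with the least possible rank.
By (F1), a cluster $C$ has weight at most $4f(C)+1$.
So the total weight $\Lambda$ of the clusters satisfies
\begin{equation}\label{eq:lambda}
\Lambda\le4\OPT_Y+k'.
\end{equation}

We create further bundles in phases $i=1,2,\dots$.
In phase $i$ we look for a family of bundles that have no parent and rank less than $i$, whose union has diameter at most $2^i$, and whose total weight is at least $2^{i+1}$.
While such a family exists, we make its union a new bundle of rank $i$, and we call this bundle the \emph{parent} of the members of the family.
Each such step lowers the total weight of the bundles without a parent, so finitely many bundles are created.
Let $p(I)$ be the rank of the parent of $I$, or $\infty$ if there is none.
We also fix a point $x_I\in I$.
None of this depends on the search tree.

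\begin{lemma}\label{lem:bundles}
The total weight of all bundles is at most $2\Lambda$.
Moreover, for every integer $i$ and every ball of radius $2^{i-2}$, the bundles $I$ that meet the ball and satisfy $r(I)\le i-2$ and $p(I)>i$ have total weight less than $2^{i+1}$.
\end{lemma}
\begin{proof}
A parent has at most half the weight of the family that created it.
So the total weight $\Lambda'$ satisfies $\Lambda'\le\Lambda+\Lambda'/2$.

The second claim is trivial for $i<2$.
Otherwise the bundles in question exist and have no parent at the end of phase $i$.
Their union has diameter at most $4\cdot2^{i-2}=2^i$.
If their weight were at least $2^{i+1}$, the phase would not have ended.
\end{proof}

\subsubsection{Good splits}

We choose the hierarchy from the top down.

\begin{definition}\label{def:good}
A bundle $I$ is \emph{exposed at level $\ell$} if $r(I)\le\ell-g$ and $p(I)\ge\ell-s$.
Let $Q$ be a cell of level $\ell$, and suppose that the splits of its proper ancestors have been chosen.
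\begin{itemize}[leftmargin=*]
\item A split of $Q$ \emph{catches} $I$ if $I\subseteq Q$, $I$ is exposed at level $\ell$, and $I$ meets at least two parts.
\item A \emph{mark} of $Q$ is a bundle of rank at most $\ell-g$ that meets $Q$ and is caught by the chosen split of a proper ancestor of $Q$.
\item A split of $Q$ is \emph{good} if it catches at most $m$ bundles, and no bundle that it catches meets $B(x_{I'},2^{\ell-g})$ for a mark $I'$ of $Q$.
\end{itemize}
\end{definition}

The second condition on a good split keeps the bundles caught at many different levels from gathering in one small cell.

\begin{lemma}\label{lem:marks}
If the chosen splits of all proper ancestors of $Q$ are good, then $Q$ has at most $(g+1)m$ marks.
\end{lemma}
\begin{proof}
Let $j$ be the level of $Q$.
Suppose that marks $I$ and $I'$ of $Q$ are caught at levels $\ell$ and $\ell'$ with $j+g+1\le\ell<\ell'$.
Then $I'$ is also a mark of the ancestor $Q^*$ of $Q$ at level $\ell$.
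Both bundles meet $Q$, so $I$ has a point whose distance from $x_{I'}$ is at most
\[
2^j+2^{j-g}\le2^{j+1}\le2^{\ell-g}.
\]
Hence the chosen split of $Q^*$ is not good, which is a contradiction.
So the marks of $Q$ are caught at the levels $j+1,\dots,j+g$ and at no more than one higher level.
Each level contributes at most $m$ of them.
\end{proof}

\begin{lemma}\label{lem:good}
If the chosen splits of all proper ancestors of $Q$ are good, then a random split of $Q$ is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $\ell\ge1$ be the level of $Q$.
Since $2^g\ge\beta$, Lemma~\ref{lem:split} shows that an exposed bundle $I\subseteq Q$ is caught with probability at most $\beta2^{r(I)-\ell}$.
Since $g\ge s+3$, every bundle exposed at level $\ell$ satisfies $r(I)\le i-2$ and $p(I)>i$, both for $i=\ell-s-1$ and for $i=\ell-g+2$.

First take $i=\ell-s-1$.
By \eqref{eq:cover} and Lemma~\ref{lem:bundles}, the exposed bundles in $Q$ have total weight at most $W2^{\ell-s}\le8W2^\ell$.
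So the expected number of caught bundles is at most $8\beta W=m/4$.
By Markov's inequality, more than $m$ are caught with probability at most $1/4$.

Now take $i=\ell-g+2$.
For each mark $I'$, the exposed bundles that meet $B(x_{I'},2^{\ell-g})$ have total weight at most $2^{\ell-g+3}$.
The probability that one of them is caught is at most $8\beta2^{-g}$.
By Lemma~\ref{lem:marks} and \eqref{eq:g}, the sum of these probabilities over the marks is at most $8\beta(g+1)m2^{-g}\le1/4$.
\end{proof}

For the analysis, extend the search tree so that every cell of positive level has an infinite sequence of independent splits, and ignore the credits.
Let $\mathcal H$ be the hierarchy that chooses the first good split at every cell.
By Lemma~\ref{lem:good}, it exists with probability $1$.

\begin{lemma}\label{lem:credit}
With probability at least $5/6$, $\mathcal H$ is a hierarchy of the actual search tree.
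\end{lemma}
\begin{proof}
Fix $x\in Y$, and follow the cells of $\mathcal H$ that contain $x$.
The splits that we examine at these cells form a sequence of trials, which ends at the $J$-th good split.
The number of trials is the sum of the chosen split numbers.
Given the earlier trials, each trial is good with probability at least $1/2$.
Since $J\le K/4$, Hoeffding's inequality gives
\[
\Pr[\text{more than $K$ trials}]\le\Pr\bigl[\operatorname{Bin}(K,\tfrac12)\le K/4\bigr]\le e^{-K/8}\le\frac1{6n}.
\]
A union bound over $x$ shows that, with probability at least $5/6$, the credit suffices on every branch.
\end{proof}

\subsubsection{How often a bundle is broken}

Let $\nu_I(j)$ be the number of cells of $\mathcal H$ at level $j$ that meet $I$, and put $\nu_I(j):=1$ for $j>J$.

\begin{lemma}\label{lem:fragments}
For every bundle $I$ of rank $r$ and every $j\ge r+g$,
\[
\E\bigl[\nu_I(r+g)\cdot\mathbf 1_{\{\nu_I(j)\ge2\}}\bigr]\le16\beta2^{r-j}.
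\]
\end{lemma}
\begin{proof}
We may assume $j<J$.
Let $\mathcal F_i$ denote the choices of $\mathcal H$ at all levels above $i$.
These determine the cells of level $i$ and their marks.
Let $r+g\le i<J$, and let $Q$ be a cell of level $i+1$ that meets $I$.
Given $\mathcal F_{i+1}$, the chosen split of $Q$ is a random split conditioned on an event of probability at least $1/2$.
This conditioning at most doubles the expectation of a nonnegative variable.
So Lemma~\ref{lem:split}, applied to each set $I\cap Q$, gives
\[
\E[\nu_I(i)\mid\mathcal F_{i+1}]\le(1+\beta2^{r-i})\,\nu_I(i+1).
\]
By \eqref{eq:g} we have $4\beta2^{r-i}\le1$.
Iterating, for $i\le i'\le J$ we obtain
\begin{equation}\label{eq:growth}
\E[\nu_I(i)\mid\mathcal F_{i'}]\le e^{2\beta2^{r-i}}\nu_I(i')\le(1+4\beta2^{r-i})\,\nu_I(i')\le2\nu_I(i').
\end{equation}
We use \eqref{eq:growth} first with $(i,i')=(r+g,j)$ and then with $(i,i')=(j,J)$:
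\[
\E\bigl[\nu_I(r+g)\mathbf 1_{\{\nu_I(j)\ge2\}}\bigr]
\le2\,\E\bigl[\nu_I(j)\mathbf 1_{\{\nu_I(j)\ge2\}}\bigr]
\le4\,\E[\nu_I(j)-1]\le16\beta2^{r-j}.\qedhere
\]
\end{proof}

\subsubsection{Building the plan}

For a bundle $I$, let $h(I):=\min\{r(I)+g,J\}$.
In each cell of $\mathcal H$ at level $h(I)$ that meets $I$, choose one tile that meets $I$.
These tiles are the \emph{posts} of $I$.
The bundle is \emph{broken} if it has at least two posts.
In that case $h(I)=r(I)+g$, and we let $\lambda(I)>h(I)$ be the least level at which $I$ lies in a single cell.

An optimal cluster $C$ that is not broken becomes a closed piece, whose home is its cell of level $h(C)$.
If $C$ is broken, then each cell $Q$ of level $h(C)$ that meets $C$ is the home of an open piece $C\cap Q$, anchored at the post of $C$ in $Q$.

Each broken bundle $I$ adds edges by one of two rules.
\begin{itemize}[leftmargin=*]
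\item \emph{Direct rule, if $\lambda(I)\le p(I)+s$.}
Order the posts of $I$.
For a cell $Q$ that meets $I$ and has level between $h(I)$ and $\lambda(I)$, let its \emph{leader} be the first post of $I$ under $Q$.
If the level of $Q$ exceeds $h(I)$, join its leader by cross edges to the other leaders of its children.
This gives a spanning tree on the posts of $I$.
\item \emph{Parent rule, if $\lambda(I)>p(I)+s$.}
Then $I$ has a parent $I^+$.
From each post of $I$, add the path of vertical edges up to level $h(I^+)$.
The path ends in a tile that meets $I^+$.
Join this tile by a cross edge to the post of $I^+$ in the same cell, unless the two are equal.
\end{itemize}
A bundle that uses the direct rule is exposed at level $\lambda(I)$.
So it is caught by the chosen split of its cell at that level.

\begin{lemma}\label{lem:valid}
The plan is valid.
\end{lemma}
\begin{proof}
We claim that the posts of each bundle lie in one component, and we use induction on decreasing rank.
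The claim is clear if the bundle is not broken or uses the direct rule.
Under the parent rule, each post is connected to a post of the parent, and the parent has larger rank.

So the open pieces of a component make up some number $c$ of complete optimal clusters.
Its load satisfies $cL\le N\le cU$.
Hence $\lceil N/U\rceil\le c$ and $N\ge L\lceil N/U\rceil$.
The plan therefore counts at most $k'$ clusters, and it leaves out the same points as the optimal clustering.
\end{proof}

\begin{lemma}\label{lem:narrow}
The plan is narrow.
\end{lemma}
\begin{proof}
A cross edge of the parent rule joins two tiles of one cell, so it creates no port.
Let $Q$ be a cell of level $\ell$, and suppose that an edge of the direct rule for $I$ makes a tile $T$ a port of a child $Q'$ of $Q$.
This edge was added at $Q$ or at an ancestor of $Q$.
So $T$ is the leader of $Q'$ or of an ancestor of $Q'$, and in both cases it is the leader of $Q'$.
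Thus $I$ creates at most one port in each child of $Q$.

We also have $r(I)+g=h(I)<\ell\le\lambda(I)$.
By Lemma~\ref{lem:split}, $I$ meets at most $\tau$ children of $Q$.
If $\lambda(I)=\ell$, then $I$ is caught by the chosen split of $Q$, and otherwise $I$ is a mark of $Q$.
By Lemma~\ref{lem:marks}, there are at most $m+(g+1)m$ such bundles.
So the children of $Q$ have at most $\tau(g+2)m=w$ ports in total.
\end{proof}

\begin{lemma}\label{lem:price}
The price of the plan is at most $\OPT_Y+R$ for a nonnegative random variable $R$ with $\E[R]\le\eta\Lambda/2$.
\end{lemma}
\begin{proof}
For a bundle $I$ of rank $r$, the tiles at level $h(I)$ have diameter at most $\mu2^r$.
We bound four contributions.

\emph{Closed pieces:}
By (F2), a closed piece $C$ of rank $r$ has price at most $f(C)+4\mu2^r$.
So the closed pieces have total price at most $\OPT_Y+4\mu\Lambda$.

\emph{Open pieces:}
An open piece of a cluster of rank $r$ has price at most $10(1+3\mu)2^r$.
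By Lemma~\ref{lem:fragments} with $j=r+g$, the cluster has at most $16\beta2^{-g}$ open pieces in expectation.
The expected total is at most $160\beta(1+3\mu)2^{-g}\Lambda$.

\emph{Direct rule:}
A bundle of rank $r$ adds fewer edges than it has posts, and each has price at most $2(1+2\mu)2^r$.
We use Lemma~\ref{lem:fragments} with $j=r+g$ again, and we sum over all bundles with Lemma~\ref{lem:bundles}.
The expected total is at most $64\beta(1+2\mu)2^{-g}\Lambda$.

\emph{Parent rule:}
Let $I$ have rank $r$ and a parent of rank $p$.
A vertical edge that ends at level $i$ has length at most $2^{i-t}$, because both representatives lie in the upper tile.
So the vertical path from a post has length at most $2\mu2^p$.
The cross edge after it has length at most $(1+2\mu)2^p$.
The price per post is therefore at most $2(1+4\mu)2^p$.
The rule applies only if $\nu_I(j)\ge2$ for $j=\max\{r+g,p+s\}$.
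By Lemma~\ref{lem:fragments}, the expected price for $I$ is at most
\[
2(1+4\mu)2^p\cdot16\beta2^{r-p-s}=32\beta(1+4\mu)2^{-s}2^r.
\]
By Lemma~\ref{lem:bundles}, the expected total is at most $64\beta(1+4\mu)2^{-s}\Lambda$.

Let $R$ be $4\mu\Lambda$ plus the price of the open pieces and the edges.
Since $2^{-g}\le2^{-s}/8$,
\[
\E[R]\le\bigl(4\mu+(20+8+64)\beta(1+4\mu)2^{-s}\bigr)\Lambda=\eta\Lambda/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
By Lemma~\ref{lem:price} and Markov's inequality, $R\le\eta\Lambda$ with probability at least $1/2$.
By Lemma~\ref{lem:credit}, with probability at least $1/3$ this holds and $\mathcal H$ also lies in the search tree.
Lemmas~\ref{lem:valid} and~\ref{lem:narrow} and \eqref{eq:lambda} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
The run builds the search tree and its tiles, and it executes the dynamic program of Lemma~\ref{lem:dp}.
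It reports failure if no valid plan is found, and otherwise it applies Lemma~\ref{lem:round}.
All steps take polynomial time.
Lemma~\ref{lem:structure} gives the cost bound.
\end{proof}

\subsection{Choosing the scale}\label{sec:scale}

Lemma~\ref{lem:run} assumes a bounded diameter and has an additive error $\eta k'$.
We remove both by guessing the largest diameter $D$ of an optimal cluster.

\begin{algorithm}[H]
\caption{Capacitated MSR.}\label{alg:main}
\LinesNumbered
\For{each $D\in\{d(x,y):x,y\in X\}$}{
 Join the points at distance at most $D$, and find the connected components\;
 \lIf{$D>0$}{work with $d$ and $f$ multiplied by $2n/D$}
 \For{each component $Y$ and all $0\le k',z'\le n$}{
  Perform $O(\log n)$ independent runs on $(Y,k',z')$, and keep the cheapest result\;
 }
 By a knapsack dynamic program, choose one result per component with $\sum k'\le k$, $\sum z'\le z$ and least total cost\;
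}
\KwRet{the cheapest clustering found, measured in the original metric}\;
\end{algorithm}

\begin{lemma}\label{lem:final}
Algorithm~\ref{alg:main} runs in polynomial time, and with high probability it returns a clustering of cost at most $(1+5\eta)\OPT$.
\end{lemma}
\begin{proof}
After scaling, every component has diameter at most $2n^2$, so Lemma~\ref{lem:run} applies.
Fix an optimal clustering, and let $D$ be the largest diameter of its clusters, or $0$ if it has none.
For this $D$, each optimal cluster lies within one component.
Let $k_Y$ and $z_Y$ be the numbers of optimal clusters and outliers in $Y$.
With high probability, for every $Y$ some run on $(Y,k_Y,z_Y)$ meets the bound of Lemma~\ref{lem:run}.

If $D=0$, then all components have diameter $0$, and the result has cost $0$.
Otherwise, after scaling, (F1) gives $\OPT\ge n\ge\sum_Yk_Y$.
Also $\sum_Y\OPT_Y\le\OPT$.
So the total cost is at most $\OPT+\eta(4\OPT+n)\le(1+5\eta)\OPT$.
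\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:doubling}, we may take $\beta=2^{6\kappa+4}$.
Use the fine setting with $s:=\lceil\log_2(3680\beta/\epsilon)\rceil$.
This determines $g$, and we put $t:=g+\lceil\log_2(80/\epsilon)\rceil$.
Then $\mu\le\epsilon/80$, and each of the two terms of $\eta$ in \eqref{eq:eta} is at most $\epsilon/10$.
Lemma~\ref{lem:final} gives the factor $1+\epsilon$.
We have $s=O(\kappa+\log(1/\epsilon))$ and $g,t=O(\kappa s)$.
So the exponent $O(\sigma+w)$ of the running time is $(2^\kappa/\epsilon)^{O(\kappa^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Use the coarse setting.
Then $m=32\beta$ and $\mu=2^g=O(\beta^2\log\beta)$.
Lemma~\ref{lem:final} gives the factor $O(\beta^3\log\beta)$, which is a constant.
The statement for minor-free graphs follows from Lemma~\ref{lem:minor}.
\end{proof}

\section{Lower bound}\label{sec:lb}

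We show that decomposability alone does not give an approximation scheme.
The reduction is of a standard kind.
An instance of three-dimensional matching has $3q$ elements and a family of $M\ge q$ triples.
Petrank~\cite{petrank} proved that there are constants $b\ge1$ and $\delta>0$ for which the following problem is NP-hard.
Given an instance in which every element lies in at most $b$ triples, decide whether there are $q$ disjoint triples, or every family of disjoint triples has size at most $(1-\delta)q$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Create one point for each triple and $b$ points for each element.
A triple is at distance $1$ from the $3b$ points of its elements, and all other distinct points are at distance $2$.
This is a metric.
It is $(1,2)$-decomposable: use a single set if $\Delta\ge2$, and singletons otherwise.
Put $U:=3b+1$ and $k:=M$.

Suppose that there are $q$ disjoint triples.
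Cluster each of them with the points of its elements, and let the other triples be singletons.
This uses $M$ clusters and has cost $q$.

Now suppose that at most $(1-\delta)q$ triples are disjoint, and consider any clustering.
There are $3bq+M$ points, so $\sum_C(|C|-1)\ge3bq$.
Each term is at most $3b$, so at least $q$ clusters are not singletons.
Each of them satisfies
\[
\rad(C)\ge1\ge\frac{|C|-1}{3b}.
\]
The two outer terms are equal only if $C$ has radius $1$ and size $3b+1$, and otherwise they differ by at least $1/(3b)$.
A point of an element has at most $b$ points at distance $1$.
So equality means that $C$ consists of a triple and all points of its elements.
The triples of such clusters are disjoint, and hence equality fails for at least $\delta q$ clusters.
The cost is therefore at least $q+\delta q/(3b)$.
Any $\epsilon_0<\delta/(3b)$ proves the theorem.
\end{proof}

\section{Conclusion}

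Capacitated MSR has a polynomial-time approximation scheme in doubling metrics and a polynomial-time constant-factor approximation in minor-free metrics, with no violation of $k$ or $U$.
In an arbitrary metric the parameter $\beta$ grows with $n$, and so do our approximation factor and the number of ports.
A polynomial-time constant factor for that case remains open.
Our rounding moves centres freely, so capacities that depend on the centre also need a new idea.

\end{document}
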